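# The structure of covariant representations and harmonic functions of matrix-valued transfer operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dutkay and Røysland attached a covariant representation to a matrix filter and identified its commutant with the harmonic functions of the transfer operator. Over an arbitrary nonatomic ergodic system, we classify these representations up to unitary equivalence and determine exactly which representations arise from $d\times d$ filters. We compute the algebra of harmonic functions and give the exact list of algebras that occur. No regularity, invertibility or low-pass condition is needed. On tori we give a necessary and sufficient condition for realization on $\mathbb R^n$. For Dini continuous filters we also identify the continuous harmonic functions as a commutant and deduce a matrix Lawton criterion.

## 1. Introduction

### 1.1 Setting

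Let $(X,\mathcal B,\mu)$ be a standard nonatomic probability space, and let $r:X\to X$ be measure preserving and ergodic. Define $L$ by $(Lf)\circ r=\mathbb E(f\mid r^{-1}\mathcal B)$. For the strongly invariant measures of [DR], $Lf(x)$ is the average of $f$ over $r^{-1}(x)$. Identities between measurable functions hold almost everywhere.

A *filter pair of size $d$* consists of measurable maps $m,h:X\to M_d(\mathbb C)$ such that $h\ge0$, $h\ne0$, both $h$ and $m^*hm$ are integrable, and
$$Rh=h,\qquad\text{where } Rf:=L(m^*fm).$$
Hermitian bundles are measurably trivial, so this includes the bundle maps of [DR]. Write $m^{(k)}=m\,(m\circ r)\cdots(m\circ r^{k-1})$, and put
$$\mathfrak H_h=\{f\in h^{1/2}L^\infty(X,M_d)h^{1/2}:\ Rf=f\}.$$
If $h$ and $h^{-1}$ are bounded, this is the space of all bounded harmonic functions.

A *covariant representation* consists of a normal unital representation $\pi$ of $L^\infty(X)$ on a separable Hilbert space $H$ and a unitary $U$ with $U\pi(f)U^*=\pi(f\circ r)$. A *core* is a closed $\pi$-invariant subspace $V$ such that $UV\subset V$ and the spaces $V_k=U^{-k}V$ have dense union. We write $d_V(x)$ for the multiplicity function of $\pi|_V$.

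Given a filter pair, let $V$ be the $L^2$-space with norm $\|v\|^2=\int\langle v,hv\rangle\,d\mu$. The map $Sv=m\cdot v\circ r$ is an isometry of $V$. Let $U$ be its minimal unitary extension, and set $\pi(f)U^{-k}v=U^{-k}((f\circ r^k)v)$. This defines a covariant representation $\mathcal W(m,h)$ with core $V$, and $d_V=\operatorname{rank}h$. A covariant representation is determined by its action on a core, so $\mathcal W(m,h)$ is the representation of [DR] whenever the latter is defined.

Let
$$\hat X=\{(x_k)_{k\in\mathbb Z}:rx_{k+1}=x_k\},\qquad T(x_k)=(x_{k-1}),$$
and let $\hat\mu$ be the natural extension of $\mu$. By Kolmogorov's theorem, a covariant representation has a *spectral measure* $P$ on $\hat X$ satisfying
$$P(x_k\in B)=U^{-k}\pi(1_B)U^k,\qquad UP(F)U^*=P(T^{-1}F).$$
For $B\subset X$, define the $T$-invariant set
$$Z_B=\{x_k\in B\text{ for infinitely many }k\ge0\}.$$
We call a covariant representation

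- *escaping* if $P(Z_B)=0$ for some $B$ with $\mu(B)>0$;
- *of unitary type* if it is equivalent to $\mathcal W(u,1)$ for a measurable $u:X\to\mathrm U(d_0)$.

We allow $d_0=0$. Unitary cocycles $u,u'$ are *cohomologous* if $u'\,(w\circ r)=wu$ for some measurable unitary-valued $w$.

### 1.2 Previous results

For bounded, almost everywhere invertible $m$ with $R$ power bounded, Dutkay and Røysland [DR, Theorems 4.1 and 4.3] established the correspondence between harmonic functions and the commutant of $\mathcal W(m,h)$. It is an isomorphism of algebras when $h\ge c>0$. For Lipschitz filters with $R1=1$ and the low-pass condition $E(l)$, and for one particular $h$, they identified the representation with $L^2(\mathbb R^n)^l$ [DR, Theorem 6.3]. They also showed that the continuous harmonic functions of such filters form a finite-dimensional $C^*$-algebra [DR1].

The best general structure theorem I know is scalar. Suppose $d=1$ and $h=1$. The filter $m=1$ gives an irreducible representation [DLS]. If $|m|\not\equiv1$, $m\ne0$ almost everywhere and $\log|m|\in L^1$, then Dutkay, Jorgensen and Silvestrov [DJS, Theorem 3.3] decomposed the representation into irreducibles over a fundamental domain for $T$. This extended [LPT] and [DS].

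For matrix filters, Baggett, Furst, Merrill and Packer determined when $S$ is a pure isometry [BFMP1]. They also classified multiresolutions under equivalences that preserve the core [BFMP2]. These results do not compute the commutant or classify the underlying representations.

Orthonormality criteria are known for polynomial matrix filters [Sh, LW] and for measurable scalar filters [PSW, DGH].

### 1.3 New results

**Theorem A (structure).** *For a covariant representation, the following are equivalent.*

1. *It has a core $V$ with $d_V<\infty$ on a set of positive measure.*
2. *It is a direct sum $\mathcal W(u,1)\oplus\mathcal E$, where $u:X\to\mathrm U(d_0)$ and $\mathcal E$ is escaping.*

*The decomposition is unique. A complete unitary invariant consists of the cohomology class of $u$, together with the measure class and multiplicity function $N$ of the spectral measure of $\mathcal E$.*

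Put $\bar N=\operatorname{ess\,sup}N$, with $\bar N=0$ if $\mathcal E=0$.

**Theorem B (range and normal form).** *A nonzero covariant representation comes from a filter pair of size $d$ if and only if it is as in Theorem A with $d_0+\bar N\le d$. In that case it is equivalent to*
$$\mathcal W(u\oplus m_1\oplus\dots\oplus m_{\bar N},\,1),$$
*where the $m_j$ are scalar, $m_j>0$ and $L(m_j^2)=1$.*

**Theorem C (harmonic functions).** *For every filter pair of size $d$,*
$$\mathfrak H_h\ \cong\ \mathcal W(m,h)'\ \cong\ \bigoplus_{i=1}^sM_{k_i}\ \oplus\ \bigoplus_{j\in\Sigma}L^\infty[0,1]\otimes M_j, \tag{1}$$
*where $s\ge0$, $\Sigma\subset\{1,\dots,d\}$ and, with $\max\emptyset=0$,*
$$1\le k_1+\dots+k_s+\max\Sigma\le d. \tag{2}$$
*Conversely, every algebra (1) satisfying (2) occurs for $r(z)=z^2$ on the circle. One can take $h=1$ and $m$ a diagonal trigonometric polynomial of size $\sum k_i+\max\Sigma$.*

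In the last two theorems, $X=\mathbb T^n$ with Haar measure and $r$ is given by an expansive integer matrix $A$. Put $q=|\det A|$. Let $\mathcal L$ be the standard representation on $L^2(\mathbb R^n)$, given by multiplication by periodic functions and $U_0g=q^{1/2}g\circ A$. The *Euclidean part* of a representation is its largest subrepresentation that embeds in a multiple of $\mathcal L$.

**Theorem D (realization on $\mathbb R^n$).** *For every filter pair, the monotone limits*
$$G(\xi)=\lim_k q^{-k}(m^{(k)*}hm^{(k)})(A^{-k}\xi),\qquad \ell(\xi)=\lim_k\operatorname{rank}G(A^{-k}\xi)$$
*exist almost everywhere. The Euclidean part of $\mathcal W(m,h)$ is $\bigoplus_{j=1}^dL^2(\{\ell\ge j\})$. Moreover, $\mathcal W(m,h)\cong\mathcal L^{\oplus l}$ if and only if*
$$\ell=l\quad\text{and}\quad\sum_{g\in\mathbb Z^n}G(\cdot+g)=h.$$

**Theorem E (continuous harmonic functions).** *Let $m$ be Dini continuous with $R1=1$, and let $\mathfrak H^c$ be the space of continuous harmonic functions.*

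(a) *The space of $\mathcal W(m,1)$ carries a canonical unitary representation $W$ of $\mathbb R^n$ such that $\mathfrak H^c$ corresponds exactly to $\{\pi,U,W\}'$. This algebra is finite dimensional.*

(b) *Each minimal projection of $\mathfrak H^c$ gives either an irreducible representation of unitary type or an escaping representation of constant multiplicity. In (1), all elements of $\bigoplus M_{k_i}$ and the units of all the other summands are continuous.*

(c) *Let $l_1,\dots,l_t$ be the multiplicities of the distinct unimodular eigenvalues of $q^{-1/2}m(0)$, and put $l=\sum l_i$. The Euclidean part is $\mathcal L^{\oplus l}$, and*
$$\dim\mathfrak H^c\ge l_1^2+\dots+l_t^2 .$$
*Equality holds if and only if $\mathcal W(m,1)\cong\mathcal L^{\oplus l}$, or equivalently $\sum_gG(\cdot+g)=1$.*

Theorems A–C compute the algebra of [DR] and extend the decomposition of [DJS] to all matrix filters, with converses. On tori, Theorem D turns [DR, Theorem 6.3] into an equivalence, and Theorem E(c) removes its hypothesis $E(l)$. As in [DJS], we assume ergodicity, which holds in the main example of [DR].

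The finiteness hypothesis in Theorem A cannot be dropped. The representations in Theorem A are of type I, by Lemmas 3 and 4 below. On the other hand, the regular representation of $\langle a,b\mid aba^{-1}=b^2\rangle$ is covariant for $z\mapsto z^2$, has the core $V=H$, and is of type $\mathrm{II}_1$.

## 2. Preliminaries

We use spectral multiplicity theory, the Stone–von Neumann theorem, and the following two theorems.

- **Kingman.** If $\log^+\|b\|\in L^1$, then $k^{-1}\log\|b^{(k)}\|$ converges almost everywhere to $\inf_k k^{-1}\int\log\|b^{(k)}\|\,d\mu\in[-\infty,\infty)$.
- **Komlós.** An $L^1$-bounded sequence of functions with values in a finite-dimensional space has a subsequence whose Cesàro means converge almost everywhere.

Two facts follow by considering fibres. First, the multiplicity function of the closure of an increasing union of reducing subspaces is the supremum of their multiplicity functions. Second, an intertwiner with dense range cannot increase multiplicity. In particular, if $Q$ is a projection in the commutant, then $\overline{QV}$ is a core of $QH$ with multiplicity at most $d_V$.

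**Lemma 1.** *Let $V$ be a core with $d_V\le d$. Then $P$ has multiplicity at most $d$. Moreover, one can identify $V$ with $hL^2(X,\mathbb C^d)$, where $h$ is projection valued, in such a way that*
$$Uv=m\cdot v\circ r,\qquad hm=m,\qquad L(m^*m)=h. \tag{3}$$

*Proof.* The space $V$ is generated under $\pi$ by $d$ vectors. Hence the $P$-invariant subspace generated by $V_k$ has $d$ generators under $P$. These subspaces increase to $H$, which proves the first claim.

Identify $V=hL^2$ and let the $j$th column of $m$ be $U(h\mathbf e_j)$. Covariance gives $U(hv)=m\cdot v\circ r$ for bounded $v$, and hence for all $v\in L^2$. Since $U$ is isometric, $L(m^*m)=h$. ∎

The next lemma is the argument of [DR], which does not need the additional hypotheses made there.

**Lemma 2.** *The formula $\langle v,Cw\rangle=\int\langle v,fw\rangle\,d\mu$, for $v,w\in V$, defines a linear $*$-preserving bijection $C\mapsto f$ from $\mathcal W(m,h)'$ onto $\mathfrak H_h$. The product becomes*
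$$f_1*f_2=\lim_kR^k(f_1h^+f_2).$$
*Here $h^+$ is the pseudoinverse, and the limit is strong for the corresponding operators on $V$.*

*Proof.* The same formula identifies $h^{1/2}L^\infty(X,M_d)h^{1/2}$ with the operators $b$ on $V$ that commute with $\pi$. Composition becomes $f_1h^+f_2$, and $b\mapsto S^*bS$ becomes $R$.

If $C$ is in the commutant, its compression $b$ to $V$ satisfies $S^*bS=b$, and
$$\langle v,Cw\rangle=\langle U^kv,bU^kw\rangle\qquad(v,w\in V_k).$$
Conversely, if $S^*bS=b$, these forms are consistent in $k$. They define an operator $C$ with $\|C\|=\|b\|$ that commutes with $U$ and $\pi$.

Finally, $S^{*k}b_1b_2S^k$ is the compression of $C_1P_{V_k}C_2$, and the orthogonal projections $P_{V_k}$ tend strongly to $1$. ∎

**Lemma 3.** *For unitary cocycles $u$ and $u'$, the intertwiners from $\mathcal W(u,1)$ to $\mathcal W(u',1)$ are the bounded matrix functions $F$ on $X$ with $u'(F\circ r)=Fu$. The commutant of $\mathcal W(u,1)$ is $\bigoplus M_{k_i}$, with $\sum k_i\le d_0$.*

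*Proof.* The representation acts on $L^2(\hat X,\hat\mu;\mathbb C^{d_0})$ by $Ug=u(x_0)\,g\circ T$. The functions of $x_0$ form the core, and $P$ acts by multiplication. Thus intertwiners are bounded matrix functions $F$ on $\hat X$ with $u'(x_0)(F\circ T)=Fu(x_0)$.

Put $F_k=\mathbb E(F\mid x_k)$. For $k\ge0$, conditioning on $x_k$ gives
$$u'(x_0)(F_{k+1}\circ T)=F_ku(x_0).$$
So the martingale $F_k$ has constant Hilbert–Schmidt $L^2$-norm, and $F=F_0$.

For $F,F'$ in the commutant, $\operatorname{Tr}F^*F'$ is invariant and hence constant. An $L^2$-orthonormal family in the commutant is therefore pointwise orthonormal, so the commutant is finite dimensional. Its nonzero projections have constant rank at least one, which gives $\sum k_i\le d_0$. ∎

The last-visit construction in the next proof is taken from [DJS].

**Lemma 4.** *An escaping representation is determined by the measure class and multiplicity function $N$ of $P$. Its commutant is $\bigoplus_jL^\infty[0,1]\,\bar\otimes\, M_j$, where $j$ runs over the essential values of $N$ and $M_\infty=B(\ell^2)$.*

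*Proof.* Suppose $P(Z_B)=0$ and $\mu(B)>0$. By ergodicity and normality of $\pi$, $P$-almost every path visits $B$ at some time $k\le0$. It therefore has a last visit to $B$. Thus the translates of
$$D=\{x_0\in B,\ x_k\notin B\text{ for all }k\ge1\}$$
partition $\hat X$ modulo a $P$-null set, and
$$H=\bigoplus_{k\in\mathbb Z}U^kP(D)H.$$

If another covariant representation has the same null sets, the same $D$ works for it. Restriction identifies the intertwiners of the two representations with the intertwiners $J_0$ of $P|_D$ and $P'|_D$. The inverse map is $J_0\mapsto\bigoplus_k U'^kJ_0U^{-k}$.

Both claims now follow from multiplicity theory. Indeed, $N$ is $T$-invariant, and $P$ has no atoms because $\mu$ has none. ∎

The proof also writes $\mathcal E=\int_D^\oplus N(\omega)\,\sigma_\omega$, where $\sigma_\omega$ is the irreducible representation by multiplications and the shift on $\ell^2(T^{\mathbb Z}\omega)$.

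## 3. Isometry or exponential decay

For a scalar filter with $L|m|^2=1$, Jensen's inequality shows that either $|m|=1$ or $m^{(k)}$ decays exponentially. The main step is to find the matrix replacement for this fact.

Call a measurable projection-valued function $p$ *isometric for $a$* if $a(x)$ maps $\operatorname{ran}p(rx)$ isometrically onto $\operatorname{ran}p(x)$. By ergodicity, such a $p$ has constant rank.

**Proposition 5.** *Suppose $a:X\to M_d$ satisfies $L(a^*a)\le1$. Let $p$ be isometric for $a$ and of maximal rank, possibly zero. Then there are $\theta\in(0,1)$ and a finite measurable function $K\ge1$ such that*
$$\|(1-p(x))\,a^{(k)}(x)\|\le K(x)\,\theta^k\qquad(k\ge0).$$

*Proof.* Put $b=(1-p)a$. Then $L(b^*b)\le1$. Since $b\,(p\circ r)=0$, we have $b^{(k)}=(1-p)a^{(k)}$ for $k\ge1$. If the conclusion fails, Kingman's theorem gives
$$\int\log\|b^{(k)}\|\,d\mu\ge0\qquad\text{for all }k\ge1. \tag{4}$$
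We will show that $p$ can then be enlarged.

*Step 1: an invariant density.* Define $\Psi\rho=b\,(\rho\circ r)\,b^*$. For $\rho\ge0$,
$$\int\operatorname{Tr}\Psi\rho=\int\operatorname{Tr}\big(L(b^*b)\rho\big)\le\int\operatorname{Tr}\rho.$$
Consider the convex set
$$\mathcal C=\Big\{\rho\ge0:\ \int\operatorname{Tr}\rho\le d,\quad\int\log\operatorname{Tr}\rho\ge0\Big\}.$$
It is closed under almost everywhere convergence. Indeed, the functions $\log^+\operatorname{Tr}\rho$, for $\rho\in\mathcal C$, are uniformly integrable, and Fatou's lemma applies to $\operatorname{Tr}\rho$ and to $\log^-\operatorname{Tr}\rho$.

By (4), $\Psi^k1=b^{(k)}b^{(k)*}$ lies in $\mathcal C$. So do the averages $\sigma_k=k^{-1}\sum_{j=1}^k\Psi^j1$, and these satisfy
$$\int\operatorname{Tr}|\Psi\sigma_k-\sigma_k|\le 2d/k.$$
By Komlós's theorem, the Cesàro means $\sigma_j'$ of a subsequence converge almost everywhere to some $\rho\in\mathcal C$. The sequence $\Psi\sigma'_j-\sigma'_j$ tends to $0$ in $L^1$, and it tends to $\Psi\rho-\rho$ almost everywhere. Hence $\Psi\rho=\rho$. Since $\rho\in\mathcal C$, the function $t=\operatorname{Tr}\rho$ is positive and $\log t\in L^1$.

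*Step 2: $b$ is isometric on the range of $\rho$.* Put
$$\Gamma=(\rho\circ r)^{1/2}\,b^*b\,(\rho\circ r)^{1/2}.$$
The matrix $\Gamma(x)$ has the same eigenvalues as $(\Psi\rho)(x)=\rho(x)$. Also $\mathbb E(\Gamma\mid r^{-1}\mathcal B)\le\rho\circ r$. The traces of the two sides have equal integrals, so
$$\mathbb E(\Gamma\mid r^{-1}\mathcal B)=\rho\circ r. \tag{5}$$
Taking traces shows that $w=t/(t\circ r)$ has integral $1$. Since $\int\log w=0$, strict concavity gives $w=1$. Thus $t$ is constant, and $\Gamma$ is bounded. Now
$$\int\operatorname{Tr}\Gamma^2=\int\operatorname{Tr}\rho^2=\int\operatorname{Tr}(\rho\circ r)^2 .$$
Conditional expectation is an orthogonal projection in $L^2$, so (5) forces $\Gamma=\rho\circ r$. (This use of $\operatorname{Tr}\rho^2$ follows the purification argument of Maassen and Kümmerer [MK].)

Hence $b(x)$ is isometric on $\operatorname{ran}\rho(rx)$. It maps this space onto $\operatorname{ran}\rho(x)$, because $\Psi\rho=\rho$. The range projection $p'$ of $\rho$ is therefore nonzero and isometric for $b$. It is orthogonal to $p$, since $pb=0$.

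*Step 3: passing from $b$ to $a$.* In Hilbert–Schmidt norms,
$$\int\|pa\,(p'\circ r)\|^2=\int\|a\,(p'\circ r)\|^2-\int\|b\,(p'\circ r)\|^2\le\operatorname{rank}p'-\operatorname{rank}p'=0.$$
So $a\,(p'\circ r)=b\,(p'\circ r)$, and $p+p'$ is isometric for $a$. This contradicts maximality. ∎

## 4. Proof of Theorem A

### 4.1 Cores of bounded multiplicity

Suppose $d_V\le d$. Use the model (3) and apply Proposition 5 to $m$. Since $hm=m$, we have $p\le h$. The subspace $pV=pL^2(X,\mathbb C^d)$ is invariant under $\pi$ and $U$. Hence
$$H_u=\overline{\textstyle\bigcup_kU^{-k}(pV)}$$
reduces the representation. A measurable orthonormal frame of $\operatorname{ran}p$ shows that $H_u$ is of unitary type, with $d_0=\operatorname{rank}p$.

Let $Q$ be the projection onto $H_u^\perp$. Choose $c$ such that $B=\{K\le c\}$ has positive measure. Since $Q$ annihilates $pV$, every $v\in V$ satisfies
$$\|P(x_k\in B)Qv\|=\|Q\pi(1_B)U^kv\|\le\|1_B(1-p)m^{(k)}\,v\circ r^k\|\le c\,\theta^k\|v\|. \tag{6}$$
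By Borel–Cantelli, $P(Z_B)Qv=0$. The operator $P(Z_B)Q$ commutes with $U$, so it vanishes on every $V_k$. Thus $QH$ is escaping.

The natural extension is ergodic, so $\hat\mu(Z_B)=1$. Therefore $H_u=P(Z_B)H$. Finally, $QV=Q\big((h-p)V\big)$, so Lemma 1 gives
$$\bar N\le d-d_0. \tag{7}$$

### 4.2 The general case of 1 ⇒ 2

Choose $d$ such that $Y=\{d_V\le d\}$ has positive measure. It suffices to find $B\subset Y$ of positive measure such that $P(Z_B)H$ is of unitary type. Since $Z_B\subset Z_Y$, we may pass to $P(Z_Y)H$ and assume that $P(Z_Y)=1$.

Let $\tau$ be the first return map to $Y$. It is ergodic and preserves $\mu|_Y$. Let $Y_{k,j}\subset Y$ be the set where the $k$th return time is $j$. On $H_Y=\pi(1_Y)H$ define
$$U_Y=\sum_{j\ge1}\pi(1_{Y_{1,j}})U^j .$$
The $j$th term is a partial isometry with final projection $\pi(1_{Y_{1,j}})$. Its initial projection is $P$ of the event that $x_0\in Y$ and that $j$ is the first positive index with $x_j\in Y$. Both families of projections sum to $\pi(1_Y)$. Hence $U_Y$ is unitary, and $(H_Y,\pi,U_Y)$ is a covariant representation for $\tau$. Call it the *return representation*.

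Listing successive visits to $Y$ identifies $Z_Y\cap\{x_0\in Y\}$, modulo null sets, with the path space of $\tau$. We have
$$U_Y^k=\sum_{j\ge k}\pi(1_{Y_{k,j}})U^j .$$
This formula shows that the spectral measure of the return representation is the restriction of $P$. It also shows that $U_Y^k\pi(1_Y)V_k\subset\pi(1_Y)V$. So $\pi(1_Y)V$ is a core, of multiplicity at most $d$.

By §4.1, there are $B\subset Y$ of positive measure and $u:Y\to\mathrm U(d_0)$ such that the return representation of $P(Z_B)H$ is $\mathcal W_\tau(u,1)$. Extend $u$ by $1$ outside $Y$. Then the return representation of $\mathcal W(u,1)$ is also $\mathcal W_\tau(u,1)$.

Let $J$ be an equivalence between these two return representations, and let $U'$ be the unitary of $\mathcal W(u,1)$. Define
$$\tilde J=U'^jJU^{-j}\quad\text{on }P(Z_B\cap\{x_{-j}\in Y\})H,\qquad j\in\mathbb Z.$$
These definitions agree on overlaps, since $U^{-j}=U_Y^{-k}$ on $\pi(1_{Y_{k,j}})H$, and likewise for $U'$. In both representations almost every path visits $Y$. So $\tilde J$ is a unitary intertwining the spectral measures and the operators $U,U'$. Hence $P(Z_B)H\cong\mathcal W(u,1)$.

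### 4.3 The converse and the invariants

If $\mathcal E$ is escaping with $P(Z_B)=0$, then the range of $P(x_k\notin B\text{ for all }k\ge0)$ is a core of $\mathcal E$. Its multiplicity vanishes on $B$. Adding the standard core of $\mathcal W(u,1)$ proves 2 ⇒ 1.

In any decomposition as in 2, $P$ is absolutely continuous with respect to $\hat\mu$ on the first summand and singular on the second. So the decomposition is unique and is respected by all intertwiners. Lemmas 3 and 4 now give the complete invariant. ∎

**Remark.** In the model (3), $d_0$ is the number of zero Lyapunov exponents of $m$, and all other exponents are negative. Indeed, Jensen's inequality shows that no exponent is positive. The first $d_0$ singular values of $m^{(k)}$ are at least $1$, and the others are at most $\|(1-p)m^{(k)}\|$.

**Example.** The scalar principle that a nonunitary filter gives a reducible representation fails for matrices. For $r(z)=z^2$, take
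$$m(z)=\begin{pmatrix}1&z/\sqrt2\\0&1/\sqrt2\end{pmatrix}.$$
This filter is invertible, is nowhere unitary, and satisfies $R1=1$. With $p=\operatorname{diag}(1,0)$ we have $(1-p)m^{(k)}=2^{-k/2}(1-p)$. So (6) holds with $B=X$, which forces $Q=0$. Thus $\mathcal W(m,1)\cong\mathcal W(1,1)$ is irreducible.

## 5. Proof of Theorem B

Necessity is (7). For sufficiency it is enough to produce the normal form, since a filter pair can be padded with zeros.

In the notation of Lemma 4, split $P(D)H$ into $\bar N$ nonzero $P$-cyclic subspaces. This splits $\mathcal E$ into $\bar N$ escaping representations of multiplicity one. We must show that each is $\mathcal W(m',1)$ for a scalar filter $m'>0$. So suppose that $H$ is escaping and that $P(D)H$ has a cyclic vector $\eta\neq0$.

*Step 1: a core with $d_V\le1$.* Let $V$ be the closed span of the vectors $\pi(f)U^k\eta$, $k\ge0$. The closure of $\bigcup V_k$ is invariant under $U^{\pm1}$ and $\pi$ and contains $\eta$. So $V$ is a core.

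Let $X_k$ be the set of $x$ whose forward orbit first enters $B$ at time $k\ge0$. Then
$$U^k\eta\in P(T^{-k}D)H\subset\pi(1_{X_k})H.$$
The sets $X_k$ are disjoint, so $d_V\le1$.

*Step 2: a core with $d_V=1$.* By Zorn's lemma, choose $V$ maximal among cores with $d_V\le1$. Here separability reduces the closure of the union of a chain to that of a countable subchain.

Put $\Omega=\{d_V=1\}$, which has positive measure. If $\mu(\Omega)<1$, ergodicity gives $\mu(\Omega\setminus r^{-1}\Omega)>0$. Therefore
$$\pi(1_{X\setminus\Omega})V_1=U^{-1}\pi(1_{X\setminus r^{-1}\Omega})V\ne0 .$$
Add to $V$ a nonzero $\pi$-cyclic subspace of this space. The result lies between $V$ and $V_1$, so it is a core, and its multiplicity is still at most one. This contradicts maximality. By Lemma 1, the representation is $\mathcal W(m,1)$ with $m$ scalar.

*Step 3: removing the zeros of $m$.* The representation is escaping, so $p=0$ in Proposition 5. Put $\varepsilon=(1-\theta^2)/(2K^2)$. Then $0<\varepsilon\le\frac12$ and
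$$\sum_{k\ge0}R^k\varepsilon=\sum_{k\ge0}L^k(|m^{(k)}|^2\varepsilon)\le\tfrac12 . \tag{8}$$
Define $m'>0$ by
$$m'^2=(1-\varepsilon\circ r)|m|^2+\varepsilon\circ r.$$
Then $L(m'^2)=1$.

Write $Lf(x)=\int f\,d\kappa_x$, where $\kappa_x$ is a probability measure on $r^{-1}(x)$. The measure $\nu=\langle1,P(\cdot)1\rangle$ is the law of the Markov chain $(x_k)_{k\ge0}$ with initial law $\mu$ and kernel $|m|^2\kappa_x$. The corresponding measure $\nu'$ for $m'$ is the law of a modified chain. At $x$, this chain takes an ordinary step with probability $1-\varepsilon(x)$, and otherwise takes an exceptional step with law $\kappa_x$. Under both measures, each $x_k$ has a law absolutely continuous with respect to $\mu$.

By (8), from almost every starting point the probability of ever taking an exceptional step is at most $\frac12$. By the Markov property, there are almost surely only finitely many exceptional steps. If $F$ is $T$-invariant and $\nu$-null, then for each $k$ the probability of lying in $F$ with no exceptional step after time $k$ is zero. Hence $\nu'(F)=0$.

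Conversely,
$$\nu'\ge\prod_{k\ge0}(1-\varepsilon(x_k))\,\nu,$$
and the product is positive $\nu$-almost everywhere by (8). So $\nu$ and $\nu'$ have the same invariant null sets.

The vectors $U^k1$ generate $H$ under $P$. Thus $P(F)=0$ if and only if $\nu(\bigcup_kT^kF)=0$, and likewise for $m'$. The two spectral measures therefore have the same null sets. Both have multiplicity one by Lemma 1. Lemma 4 gives $\mathcal W(m,1)\cong\mathcal W(m',1)$. ∎

## 6. Proof of Theorem C

Statements (1) and (2) follow from Theorem A, Lemmas 2–4 and (7).

For the converse we use the stretched Haar filters $m_\beta(z)=(1+z^\beta)/\sqrt2$, with $\beta$ odd. Their representations are known [D, BDP], and we recall the computation.

Let $\Lambda_\beta=\beta^{-1}\mathbb Z/\mathbb Z$, on which doubling is an automorphism. On $L^2(\mathbb R\times\Lambda_\beta)$ put
$$\pi(f)g=f(\xi+c)\,g,\qquad Ug=\sqrt2\,g(2\xi,2c),\qquad \varphi(\xi,c)=\frac{e^{2\pi i\beta\xi}-1}{2\pi i\beta\xi}.$$
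Then $U\varphi=\pi(m_\beta)\varphi$. The identity $\sum_{j\in\mathbb Z}\frac{\sin^2\pi(y+j)}{\pi^2(y+j)^2}=1$ gives $\langle\varphi,\pi(f)\varphi\rangle=\int f\,d\mu$.

The spectral measure acts by multiplication through the injective map
$$(\xi,c)\mapsto(2^{-k}\xi+2^{-k}c)_k,$$
where $2^{-k}c$ is computed in $\Lambda_\beta$. Since $\varphi\ne0$ almost everywhere, it is cyclic for $P$. So this representation is $\mathcal W(m_\beta,1)$. It is escaping, because every path approaches the finite set $\Lambda_\beta$. Its spectral measure has multiplicity one and is of Lebesgue class on disjoint lines indexed by $c\in\Lambda_\beta$.

For $1\le j\le\max\Sigma$, put $\beta_j=3^{\#\{i\in\Sigma:\,i\ge j\}}$. In $\bigoplus_j\mathcal W(m_{\beta_j},1)$, the line $c=0$ has multiplicity $\max\Sigma$. For $1\le i\le\#\Sigma$, a line whose index $c$ has order $3^i$ has multiplicity equal to the $i$th largest element of $\Sigma$. Thus the essential values of $N$ are exactly the elements of $\Sigma$.

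Finally, add the constant filter $\bigoplus_i\zeta_i1_{k_i}$, where the $\zeta_i$ are distinct and unimodular. The doubling map has no nonconstant eigenfunctions. By Lemma 3, this summand has commutant $\bigoplus M_{k_i}$. ∎

## 7. Proof of Theorem D

Define $\iota(\xi)=(A^{-k}\xi\bmod\mathbb Z^n)_k$. This is an injective continuous homomorphism from $\mathbb R^n$ to $\hat X$, and $T\iota=\iota A$. The spectral measure of $\mathcal L$ acts by multiplication through $\iota$.

Put $H_{\mathbb R}=P(\iota\mathbb R^n)H$. It contains every subrepresentation that embeds in a multiple of $\mathcal L$. It is escaping, since its paths converge to $0$.

Let $F\subset\mathbb R^n$ be a Borel set that injects into $\mathbb T^n$. The events $\{x_k\in A^{-k}F\bmod\mathbb Z^n\}$, $k\ge0$, decrease to $\iota F$. For $v\in V$, a change of variables gives
$$\|P(x_k\in A^{-k}F)v\|^2=\int_F\langle v,G_kv\rangle\,d\xi,\qquad G_k(\xi)=q^{-k}(m^{(k)*}hm^{(k)})(A^{-k}\xi).$$
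Hence $G_k$ decreases almost everywhere to a limit $G$, and
$$\|P(\iota F)v\|^2=\int_F\langle v,Gv\rangle\,d\xi. \tag{9}$$
By additivity, (9) holds for all Borel sets $F$.

It follows that the $P$-invariant subspace generated by $P(\iota\mathbb R^n)V$ is $L^2(G\,d\xi)$. It has multiplicity $\operatorname{rank}G(\xi)$ with respect to Lebesgue measure. Its image under $U^{-k}$ has multiplicity $\operatorname{rank}G(A^{-k}\xi)$. These images increase to $H_{\mathbb R}$, which therefore has multiplicity $\ell$. By Lemma 4,
$$H_{\mathbb R}\cong\bigoplus_jL^2(\{\ell\ge j\}).$$
In particular, $H_{\mathbb R}$ is the Euclidean part.

By (9), the harmonic function of $P(\iota\mathbb R^n)$ is $\sum_gG(\cdot+g)$. By Lemma 2, it equals $h$ exactly when $H_{\mathbb R}=H$. This proves the last assertion. ∎

## 8. Proof of Theorem E

Here $V=L^2(\mathbb T^n,\mathbb C^d)$. Put
$$\lambda_tv=v(\cdot+t),\qquad \omega(t)=\|m(\cdot+t)-m\|_\infty,\qquad\delta(t)=\sum_{k\ge1}\omega(A^{-k}t).$$
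The Dini condition implies that $\delta(t)$ is finite and tends to $0$ as $t\to0$.

### Part (a)

On $V_k$, define the unitary group $W_t^{(k)}=U^{-k}\lambda_{A^{-k}t}U^k$. Since $\|\lambda_{A^{-1}t}S-S\lambda_t\|\le\omega(A^{-1}t)$, we have
$$\|(W_t^{(k+1)}-W_t^{(k)})|_{V_k}\|\le\omega(A^{-k-1}t).$$
Thus the contractions $W_t^{(k)}P_{V_k}$ converge strongly to an isometry $W_t$, and
$$\|(W_t-W_t^{(k)})|_{V_k}\|\le\delta(A^{-k}t). \tag{10}$$
The group law passes to the limit, and (10) gives strong continuity. Passing to the limit in the corresponding identities for $W_t^{(k)}$ gives
$$UW_tU^*=W_{A^{-1}t},\qquad W_tP(F)W_t^*=P(F-\iota t). \tag{11}$$
For the second identity, it is enough to check sets $F$ that depend on one coordinate.

Let $C$ be in the commutant, with harmonic function $f$. If $C$ commutes with $W$, then (10) with $k=0$ gives
$$\|f(\cdot-t)-f\|_\infty\le2\|C\|\,\delta(t). \tag{12}$$
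So $f$ has a continuous version.

Conversely, let $f$ be continuous. For $v,w\in V_j$ and $k\ge j$,
$$\big|\langle W_t^{(k)}v,CW_t^{(k)}w\rangle-\langle v,Cw\rangle\big|\le\|f(\cdot-A^{-k}t)-f\|_\infty\|v\|\|w\|.$$
The right side tends to $0$, so $W_t^*CW_t=C$.

Since $\|C\|=\|f\|_\infty$, inequality (12) and the Arzelà–Ascoli theorem show that the unit ball of $\mathfrak H^c$ is compact. Hence $\mathfrak H^c$ is finite dimensional.

### Part (b)

Let $H'$ be any subspace reducing $\pi$, $U$ and $W$. Theorem A applies to it. Its part of unitary type is its $\hat\mu$-absolutely continuous part. This part is $W$-invariant by (11), since $\hat\mu$ is Haar measure on $\hat X$. The subspaces on which $P$ has a given multiplicity are also $W$-invariant, since $W_t$ normalizes the von Neumann algebra generated by $P$.

We claim that every $C$ in the commutant of the part of unitary type commutes with $W$. The proof is Mautner's argument. Put $C_t=W_tCW_t^*-C$. This operator commutes with $P$, so it is a matrix function on $(\hat X,\hat\mu)$. The quantity
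$$\|C_t\|_2^2=\int\operatorname{Tr}C_t^*C_t\,d\hat\mu=\sum_i\|C_t\mathbf e_i\|^2$$
is continuous in $t$ and is unchanged when $C_t$ is conjugated by $U$. Since $UC_tU^*=C_{A^{-1}t}$,
$$\|C_t\|_2=\lim_k\|C_{A^{-k}t}\|_2=0.$$

Taking $H'$ minimal proves the first assertion of (b). Taking $H'=H$ and applying (a) proves the second.

### Part (c)

Put $a=q^{-1/2}m$. Since $R1=1$, each $a(x)$ is a contraction. Let $E$ be the sum of the unimodular eigenspaces of $a(0)$, and let $p_E$ be the orthogonal projection onto it. Then $\dim E=l$, the space $E$ reduces $a(0)$, and $a(0)|_{E^\perp}$ has spectral radius less than $1$.

We have $G=\lim\Pi_k^*\Pi_k$, where
$$\Pi_k(\xi)=a(A^{-k}\xi)\cdots a(A^{-1}\xi).$$
Telescoping gives $\|\Pi_k(\xi)-a(0)^k\|\le\delta(\xi)$. Hence
$$\|G(\xi)-p_E\|\le2\delta(\xi), \tag{13}$$
so $\operatorname{rank}G\ge l$ near $0$.

Choose $j$ with $\|\wedge^{l+1}a(0)^j\|<\frac12$. Since $A^{-k}\xi\to0$, the same bound holds for all sufficiently late blocks of $j$ consecutive factors in $\Pi_k(\xi)$. So $\wedge^{l+1}\Pi_k(\xi)\to0$, and $\operatorname{rank}G\le l$ everywhere. Thus $\ell=l$, and Theorem D gives $H_{\mathbb R}\cong\mathcal L^{\oplus l}$.

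By (11), $H_{\mathbb R}$ reduces $W$. The Stone–von Neumann theorem identifies it with $L^2(\mathbb R^n,\mathbb C^l)$, with $P$ acting by multiplication and $W_tg=g(\cdot+t)$. The unitary $UU_0^{-1}$ commutes with all multiplications and translations, so it is a constant $\gamma\in\mathrm U(l)$. The commutant of $\{\pi,U,W\}$ on $H_{\mathbb R}$ is therefore $\{\gamma\}'\subset M_l$.

It remains to identify $\gamma$. Let $\Phi$ be the $l\times d$ matrix function whose columns are the projections to $H_{\mathbb R}$ of the constant vectors $\mathbf e_i\in V$. The projection of any $v\in V$ is $\Phi v$, and $\Phi^*\Phi=G$ by (9). Projecting (10) with $k=0$ gives
$$\|\Phi(\cdot+t)-\Phi\|_\infty\le\delta(t).$$
So we may take $\Phi$ continuous. Then (13) gives $\Phi(0)^*\Phi(0)=p_E$.

Projecting $U\mathbf e_i=m\mathbf e_i$ gives the refinement equation
$$\gamma\,\Phi(A\xi)=\Phi(\xi)\,a(\xi).$$
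At $\xi=0$, it shows that the unitary $\Phi(0)|_E$ intertwines $a(0)|_E$ with $\gamma$. Hence $\{\gamma\}'\cong\bigoplus_iM_{l_i}$. Since $P(\iota\mathbb R^n)$ is central, part (a) gives
$$\mathfrak H^c\cong\bigoplus_iM_{l_i}\ \oplus\ \{\pi,U,W\}'\big|_{H_{\mathbb R}^\perp}.$$
The last summand vanishes exactly when $H=H_{\mathbb R}$. Theorem D completes the proof. ∎

Under the condition $E(l)$ we have $\gamma=1$, and the columns of $\Phi$ are the scaling functions of [DR, §6]. The identity $\sum_gG(\cdot+g)=1$ says that their translates are orthonormal. Thus they are orthonormal if and only if $\dim\mathfrak H^c=l^2$. For $d=l=1$ this is Lawton's criterion.
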